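\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathscr{A}}
\newcommand{\Sec}{\mathscr{S}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Disc}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Si}{\Sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{A short proof of global existence and bubbling\\ for the Yang-Mills-Higgs flow in dimension two}
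\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Song and Wang showed that the Yang-Mills-Higgs flow with compact fiber over a closed surface has a global weak solution for all $H^1$ data. Their solution has finitely many singular points, loses energy only through harmonic spheres, and subconverges to a bubble tree at infinity. We give a simpler proof. An elementary estimate in DeTurck's gauge controls the connection for a time that depends only on the energy, even if the section blows up. The section then solves the harmonic map flow with an $L^2$ forcing term. The proof also shows that the connection is continuous in $H^1$ across the singular times.
\end{abstract}

\section{Introduction}

Let $(\Si,g)$ be a closed Riemann surface and $P\to\Si$ a principal bundle with compact structure group $G$, whose Lie algebra $\mathfrak g$ carries an invariant inner product. Let $M$ be a compact symplectic manifold with a Hamiltonian $G$-action, a moment map $\mu$ and an invariant metric. Fix a central element $c\in\mathfrak g^*$, and put $W=\frac12|\mu-c|^2$ and $\F=P\times_GM$. We write $\A$, $\Sec$ and $\G$ for the smooth connections on $P$, sections of $\F$ and gauge transformations. Subscripts $k,p$ denote $W^{k,p}$-completions. The \emph{Yang-Mills-Higgs (YMH) functional} is
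\[
\E(A,\phi)=\int_\Si\big(|F_A|^2+|D_A\phi|^2+2W(\phi)\big)\,dv_g .
\]
Its critical points are the \emph{YMH fields}, and its heat flow is
\begin{equation}\label{flow}
\left\{\begin{aligned}
\p_tA&=-D_A^*F_A-\phi^*D_A\phi,\\
\p_t\phi&=-D_A^*D_A\phi-\grad W(\phi),
\end{aligned}\right.
\end{equation}
where $\phi^*$ is the adjoint of the infinitesimal action $\xi\mapsto\xi\phi$.

Two classical flows are special cases. When $M$ is a point, \eqref{flow} is the Yang-Mills flow, which exists globally on surfaces by R{\aa}de \cite{R}. When $G$ is trivial, it is the harmonic map flow. Struwe \cite{St1} constructed global weak solutions of the latter, Chang, Ding and Ye \cite{CDY} showed that it can blow up, and its bubbling was analyzed in \cite{DT,QT,LW,To}. For the coupled system, Yu \cite{Y} treated smooth data up to the first singular time. Venugopalan \cite{V} and Trautwein \cite{Tr} studied the flow of gauged holomorphic maps. The general theorem, which we reprove here, is due to Song and Wang \cite{SW}.

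We use their notion of solution, with integrability understood on bounded time intervals and with $M$ embedded in a representation of $G$ as in Section 2.

\begin{defn}
A \emph{global weak solution} with initial data $(A_0,\phi_0)$ is a continuous path $(A,\phi):[0,\infty)\to\A_{0,2}\times\Sec_{0,2}$ starting at $(A_0,\phi_0)$, with $F_A\in L^2_{loc}(L^2)$ and $\phi\in L^2_{loc}(H^1)$, such that
\begin{equation}\label{weak}
\begin{aligned}
\int_0^\infty\!\!\int_\Si\ip{A-A_0}{\p_tb}&=\int_0^\infty\!\!\int_\Si\ip{F_A}{D_Ab}+\ip{D_A\phi}{b\phi},\\
\int_0^\infty\!\!\int_\Si\ip{\phi}{\p_t\psi}&=\int_0^\infty\!\!\int_\Si\ip{D_A\phi}{D_A\psi}+\ip{\grad W(\phi)}{\psi}.
\end{aligned}
\end{equation}
Here $b$ is any $AdP$-valued 1-form and $\psi$ is any vertical vector field along $\phi$, both in $H^1_0(L^2)\cap L^2(H^1)$ and with bounded support in time.
\end{defn}

A \emph{bubble} is a nonconstant harmonic map $\omega:\Sph\to M$, and its energy is $\E(\omega)=\int_{\Sph}|d\omega|^2$. Let $\alpha(M)\in(0,\infty]$ be the infimum of these energies; it is positive by \cite{SaU}. Along a flow we write $\E(t)=\E(A(t),\phi(t))$.

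\begin{thm}[Song--Wang]\label{main}
For every $(A_0,\phi_0)\in\A_{1,2}\times\Sec_{1,2}$, the flow \eqref{flow} has a global weak solution with the following properties.
\begin{itemize}
\item[i)] The energy $\E(t)$ is nonincreasing, so $F_A,D_A\phi\in L^\infty([0,\infty),L^2)$. Moreover $A\in C^0([0,\infty),\A_{1,2})$ and $\phi\in C^0([0,\infty),\Sec_{0,2})$.
\item[ii)] There are times $0=T_0<T_1<\dots<T_L<\infty$, finite sets $S_1,\dots,S_L\subset\Si$ and $\sigma_1,\dots,\sigma_{L+1}\in\G_{2,2}$ such that $\sigma_i^*(A,\phi)$ is smooth on $(\Si\times(T_{i-1},T_i])\setminus(S_i\times\{T_i\})$ for $i\le L$, and $\sigma_{L+1}^*(A,\phi)$ is smooth on $\Si\times(T_L,\infty)$.
\item[iii)] For $1\le i\le L$ there are bubbles $\omega_{i1},\dots,\omega_{iL_i}$ with
\[\lim_{t\uparrow T_i}\E(t)=\E(T_i)+\sum_{j=1}^{L_i}\E(\omega_{ij}).\]
\item[iv)] There are $t_n\uparrow\infty$, $s_n\in\G_{2,2}$, a finite set $S\subset\Si$ and a YMH field $(A_\infty,\phi_\infty)\in\A\times\Sec$ such that $s_n^*A(t_n)\to A_\infty$ in $H^1(\Si)$, while $s_n^*\phi(t_n)\to\phi_\infty$ weakly in $H^1(\Si)$ and strongly in $H^1_{loc}(\Si\setminus S)$. There are bubbles $\omega_1,\dots,\omega_{p_0}$ in the fibers over $S$ such that
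\[\lim_{n\to\infty}\E(t_n)=\E(A_\infty,\phi_\infty)+\sum_{p=1}^{p_0}\E(\omega_p),\]
and the images of $\phi_\infty,\omega_1,\dots,\omega_{p_0}$ have connected union.
\end{itemize}
The integers $L$, $|S_i|$, $L_i$, $|S|$ and $p_0$ are at most $\E(0)/\alpha(M)$. The value $L=0$ is allowed.
\end{thm}

Part i) is stronger than in \cite{SW}, where $A$ is shown to be continuous in $L^2$ and continuity in $H^1$ is left in doubt \cite[Remark 8.2]{SW}.

The proof in \cite{SW} controls gauge invariant quantities, by a Bochner inequality, Moser iteration and an induction over covariant derivatives of all orders. It then recovers the connection by Uhlenbeck's gauge fixing, at the initial time and at each singular time. A rescaling of the connection and a Liouville argument exclude concentration of the curvature.

We replace all of this by a direct estimate of the connection (Lemma \ref{l:bound}). In DeTurck's gauge relative to a smooth connection $B$, the $L^2$ norm of $a=A-B$ grows no faster than $\sqrt{t\,\E(0)}$. While this norm is small, the nonlinear terms in the equation for $a$ are absorbed by the Laplacian. The section enters that equation only through a term bounded in $L^2$ by the energy. So $a$ stays bounded in $L^\infty H^1\cap L^2H^2$ up to a singular time, and what remains is a problem about the harmonic map flow. Compactness modulo gauge is needed only once, at $t=\infty$.

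The individual tools are known. The gauged system is the one used for smooth data in \cite[Section 3]{SW}. It goes back to Zwanziger \cite{Z} and Donaldson \cite{D}, and Zwanziger observed that the gauge term decreases the $L^2$ norm. Struwe \cite{St2} used a smooth reference connection close to rough data. Lemma \ref{l:gauge} is a two-dimensional counterpart of the estimates of Charalambous and Gross \cite{CG,G} for the gauge transformation that undoes DeTurck's trick. Our treatment of the section follows Struwe \cite{St1}, and the parabolic rescaling in Section 7 follows Lin and Wang \cite{LW} and Topping \cite{To}. Our contribution is to keep the gauged system up to the singular time and to deduce the whole theorem from it. We use no result of \cite{SW}. Like that paper, we quote the bubbling theorem for ordinary maps and Uhlenbeck's compactness theorem; we also quote the local slice theorem.

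Section 2 fixes notation and states the quoted results. Section 3 introduces the gauged system, and Section 4 contains the estimates. Local solutions with $H^1$ data are constructed in Section 5. Sections 6 and 7 describe the bubbling, and Section 8 completes the proof.

\section{Preliminaries}

By \cite{MS}, $M$ embeds isometrically and equivariantly in an orthogonal representation $\R^k$ of $G$. After adding a summand we may assume $G\subset O(k)$. Then $\F$ lies in the vector bundle $E=P\times_G\R^k$. Gauge transformations are orthogonal endomorphisms of $E$, and sections of $AdP$ are skew-symmetric ones. The gauge action is $s^*\phi=s^{-1}\phi$, $D_{s^*A}=s^{-1}D_As$. The group $\G_{2,2}$ acts continuously on $\A_{1,2}\times\Sec_{1,2}$ and preserves $\E$.

The nearest point projection $\pi$ onto $M$ is equivariant, so it is defined fiberwise near $\F$. Every $H^1$ section of $E$ with values in $\F$ is an $H^1$ limit of elements of $\Sec$: as in Schoen and Uhlenbeck \cite{SU}, one mollifies and applies $\pi$.

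From now on $D_A$ is the linear connection on $E$, and $\top$ is the projection to the tangent space of the fiber of $\F$. The right-hand sides of \eqref{flow} become
\begin{align*}
X&=-D_A^*F_A-\phi^*D_A\phi,\\
Y&=-(D_A^*D_A\phi)^\top-\grad W(\phi)=-D_A^*D_A\phi-d^2\pi_\phi(D_A\phi,D_A\phi)-\grad W(\phi).
\end{align*}
The first variation of $\E$ is $-2\int\ip{X}{\delta A}+\ip{Y}{\delta\phi}$. It vanishes in the gauge directions $(D_A\xi,-\xi\phi)$, which gives Noether's identity
\begin{equation}\label{noether}
D_A^*X=\phi^*Y .
\end{equation}

Fix a smooth connection $\nabla$ once and for all, use it to define Sobolev norms, and put $\Delta=\nabla^*\nabla\ge0$. Constants $C$ depend only on these fixed data, and subscripts indicate further dependence. We write $\norm{\cdot}_p$ for the norm of $L^p(\Si)$, and $L^pH^k$ for $L^p((0,T),H^k(\Si))$. We use the standard inequalities
\begin{equation}\label{interp}
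\norm v_\infty^2+\norm v_{H^1}^2\le C\norm v_2\norm v_{H^2},\qquad
\norm v_4^2\le C\norm v_2\norm v_{H^1},\qquad
\norm v_{H^2}\le C(\norm{\Delta v}_2+\norm v_2).
\end{equation}
The space $V_T=L^2H^2\cap H^1L^2$ embeds continuously in $C^0([0,T],H^1)$ and compactly in $L^2H^1$. By \eqref{interp}, every $v\in V_T$ has $v\in L^2L^\infty$ and $\nabla v\in L^4L^4$.

The \emph{tension} of a section is $\tau(\phi)=-(\Delta\phi)^\top$, so that $|\Delta\phi|\le|\tau(\phi)|+C|\nabla\phi|^2$. If $A=B+a$ with $B$ smooth, then expanding $D_A^*D_A$ gives
\begin{equation}\label{Ytau}
|Y-\tau(\phi)|\le C_B\big(1+|a|^2+|\nabla a|+(1+|a|)|\nabla\phi|\big).
\end{equation}
In a trivialization over a conformal disc, $\phi$ is a map $u$ into $M$. Its differential and its usual tension field satisfy
\begin{equation}\label{local}
|\nabla\phi-du|\le C,\qquad |\tau(u)|\le C\big(1+|\nabla\phi|+|\tau(\phi)|\big).
\end{equation}
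Finally, if $A_n\to A$ and $\phi_n\wto\phi$ in $H^1$, then $F_{A_n}$, $W(\phi_n)$ and $D_{A_n}\phi_n-\nabla\phi_n$ converge strongly in $L^2$. Hence
\begin{equation}\label{defect}
\E(A_n,\phi_n)-\norm{\nabla\phi_n}_2^2\ \longrightarrow\ \E(A,\phi)-\norm{\nabla\phi}_2^2 .
\end{equation}

Besides textbook parabolic theory \cite{LSU,Ta}, we quote two theorems. The first is the energy identity and no-neck theorem of Ding--Tian \cite{DT} and Qing--Tian \cite{QT}. See also \cite[Theorem 1.1 and Section 2]{WWZ}, and \cite{ST} for the regularity of the limit.

\begin{thm}\label{t:bubble}
Let $\Disc\subset\R^2$ be the unit disc, and let $u_n\in H^2(\Disc,M)$ have tension fields bounded in $L^2$. Suppose that $u_n\wto u$ in $H^1$ and $|du_n|^2dy\wto|du|^2dy+m\delta_0$ as measures. Then $u\in H^2_{loc}(\Disc)$, and a subsequence develops finitely many bubbles $\omega_j$ at $0$ such that $m=\sum_j\E(\omega_j)$ and $\{u(0)\}\cup\bigcup_j\omega_j(\Sph)$ is connected.
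\end{thm}

The second, used only in Section 6, consists of Uhlenbeck's theorem \cite{U} and the local slice theorem. These are Theorems A and F of \cite{We}, with all exponents equal to $4$.

\begin{thm}\label{t:uhl}
{\rm(a)} A sequence in $\A_{1,4}$ with curvatures bounded in $L^4$ has a subsequence that converges weakly in $W^{1,4}$ after gauge transformations in $\G_{2,4}$.

{\rm(b)} Given $\hat A\in\A_{1,4}$ and $c_0>0$, there are $\delta,c_1>0$ with the following property. If $\norm{A-\hat A}_4\le\delta$ and $\norm{A-\hat A}_{W^{1,4}}\le c_0$, then some $s\in\G_{2,4}$ satisfies
\[
D_{\hat A}^*(s^*A-\hat A)=0,\qquad \norm{s^*A-\hat A}_4\le c_1\norm{A-\hat A}_4,\qquad \norm{s^*A-\hat A}_{W^{1,4}}\le c_1\norm{A-\hat A}_{W^{1,4}}.
\]
\end{thm}

\section{Local smooth solutions}

Let $B$ be a smooth connection and write $A=B+a$. Since $\sum_j[a_j,a_j]=0$, we have $D_A^*a=D_B^*a$; call this section $\chi$. The \emph{gauged system} for $U=(a,\phi)$ is
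\begin{equation}\label{gauged}
\p_ta=X-D_A\chi,\qquad \p_t\phi=Y+\chi\phi .
\end{equation}
From $F_A=F_B+D_Ba+a\wedge a$ we get
\[
D_A^*F_A+D_A\chi=(D_B^*D_B+D_BD_B^*)a+a\#\nabla_Ba+a\#a\#a+F_B\#a+D_B^*F_B,
\]
where the contractions $\#$ do not depend on $B$. The Hodge Laplacian of $B$ differs from $\Delta$ by a first order operator, and $\nabla_B-\nabla$ has order zero. So solutions of \eqref{gauged} satisfy
\begin{equation}\label{aeq}
|\p_ta+\Delta a|\le C\big(|a||\nabla a|+|a|^3\big)+C_B\big(1+|a|^2+|\nabla a|+|D_A\phi|\big).
\end{equation}
It is important that the first constant is independent of $B$. Altogether, \eqref{gauged} is a semilinear system with smooth nonlinearity,
\begin{equation}\label{semi}
(\p_t+\Delta)U=N(x,U,\nabla U),\qquad |N|\le C_B\big(1+|a|^3+|\nabla U|^2\big).
\end{equation}

\begin{lem}\label{l:short}
For smooth initial data, \eqref{gauged} has a unique smooth solution on some interval $[0,T]$, $T>0$.
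\end{lem}

\begin{proof}
Put $\mathcal L=\p_t-\chi+D_A^*D_A$. Extend the second equation to sections of $E$ near $\F$ by
\[\mathcal L\phi=-d^2\pi_\phi(D_A\phi,D_A\phi)-\grad W(\pi(\phi)).\]
The resulting semilinear parabolic system has a unique smooth solution for a short time \cite[Chapter 15]{Ta}. By the chain rule and the equivariance of $\pi$, the normal vector $\rho=\phi-\pi(\phi)$ satisfies $\mathcal L\rho=-\grad W(\pi(\phi))-d\pi_\phi(\mathcal L\phi)$. The right side is tangent to the fiber at $\pi(\phi)$. So $\frac12\frac d{dt}\norm\rho_2^2+\norm{D_A\rho}_2^2=0$, and $\rho\equiv0$.
\end{proof}

Both \eqref{flow} and \eqref{gauged} express all time derivatives through space derivatives. Hence two solutions that are smooth up to a common time slice, and agree there, join to a smooth solution.

The following standard perturbation argument gives all the higher regularity we need.

\begin{lem}\label{l:reg}
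Let $\Omega\subset\Si$ be open, and let $U$ solve \eqref{gauged} in the sense of distributions on $Q=\Omega\times(t_0,t_1)$. If $\nabla U\in L^4(Q)$ and $a\in L^{18}(Q)$, then $U$ is smooth on $\Omega\times(t_0,t_1]$.
\end{lem}

\begin{proof}
For $f$ on $\Si\times(t_0,t_1)$, let $\mathcal Kf=\nabla v$, where $(\p_t+\Delta)v=f$ and $v(t_0)=0$. By the parabolic $L^p$ and Sobolev inequalities \cite{LSU}, $\mathcal K$ is bounded from $L^2$ to $L^4$ and from $L^3$ to $L^{12}$.

By \eqref{semi} we can write $N=\beta\cdot\nabla U+f_0$ with $|\beta|\le C_B|\nabla U|$ and $|f_0|\le C_B(1+|a|^3)$. Let $\zeta$ be a cutoff equal to $1$ near a given point $z\in\Omega\times(t_0,t_1]$, and let $\beta'$ equal $\beta$ on the support of $\zeta$ and $0$ elsewhere. Then
\[
(\p_t+\Delta)(\zeta U)=\beta'\cdot\nabla(\zeta U)+f,\qquad |f|\le C_{B,\zeta}\big(1+|a|^3+(1+|a|)|\nabla U|\big).
\]
So $f\in L^3$, and $\nabla(\zeta U)\in L^4$ is a fixed point of $w\mapsto\mathcal K(\beta'\cdot w+f)$. If the support of $\zeta$ is small, then $\norm{\beta'}_{L^4}$ is small, and this map is a contraction both on $L^4$ and on $L^{12}\subset L^4$. The two fixed points coincide. Thus $\nabla U\in L^{12}$ and $N\in L^6$ near $z$. The interior $L^6$ estimate makes $U$ and $\nabla U$ H\"older continuous there, and Schauder theory gives smoothness.
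\end{proof}

\section{A priori estimates}

Fix $\Lambda>0$ and put
\[\theta=\min\{1,\ep_1^2/(2\Lambda)\}.\]
The constant $\ep_1\in(0,1]$ is chosen in the next proof and does not depend on $B$. Call a solution of \eqref{gauged} on $[0,T)$ \emph{admissible} if it is smooth for $t>0$, continuous in $H^1$ at $t=0$, and
\[T\le\theta,\qquad \E(0)\le\Lambda,\qquad \norm{a(0)}_2\le\ep_1/2 .\]
Constants $K$ may depend on $B$, $\Lambda$ and an upper bound for $\norm{a(0)}_{H^1}$, but not on $T$.

\begin{lem}[bound for the connection]\label{l:bound}
An admissible solution satisfies
\begin{gather}
\frac{d\E}{dt}=-2\norm X_2^2-2\norm Y_2^2,\label{energy}\\
\norm a_{V_T}+\norm U_{L^\infty H^1}+\norm{\p_t\phi}_{L^2L^2}+\norm{\tau(\phi)}_{L^2L^2}\le K,\label{bound}\\
\int_0^t\norm{\p_t\phi-\tau(\phi)}_2^2\le K\sqrt t\qquad(t\le T).\label{force}
\end{gather}
\end{lem}

\begin{proof}
The terms of \eqref{gauged} containing $\chi$ form a gauge direction, so \eqref{energy} holds. In particular $\int_0^T(\norm X_2^2+\norm Y_2^2)\le\Lambda/2$. Since $D_A^*a=\chi$,
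\[
\frac12\frac d{dt}\norm a_2^2=\int_\Si\ip Xa-\norm\chi_2^2\le\norm X_2\norm a_2 .
\]
Therefore
\[\norm{a(t)}_2\le\ep_1/2+\sqrt{t\Lambda/2}\le\ep_1 .\]
By \eqref{interp}, the $L^2$ norm of $|a||\nabla a|+|a|^3$ is at most $C\norm a_2\norm a_{H^2}$, and that of $|a|^2+|\nabla a|$ is at most $C\norm a_{H^2}^{1/2}$. Also $\norm{D_A\phi}_2^2\le\Lambda$. So \eqref{aeq} gives
\[
\norm{\p_ta+\Delta a}_2\le C\ep_1\norm a_{H^2}+K\big(1+\norm a_{H^2}^{1/2}\big)\le\tfrac12\norm{\Delta a}_2+K,
\]
once $\ep_1$ is small, independently of $B$. Squaring, we find
\[
\frac d{dt}\norm{\nabla a}_2^2+\norm{\p_ta}_2^2+\tfrac12\norm{\Delta a}_2^2\le K .
\]
This bounds $a$ in $V_T$ and in $L^\infty H^1$.

The bounds for $\nabla\phi$ and $\p_t\phi$ follow from $|\nabla\phi|\le|D_A\phi|+C_B(1+|a|)$ and $\p_t\phi=Y+\chi\phi$. By \eqref{Ytau} and \eqref{interp},
\[\norm{\p_t\phi-\tau(\phi)}_2^2\le K(1+\norm a_\infty^2)\le K(1+\norm a_{H^2}).\]
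The Cauchy--Schwarz inequality in time now gives \eqref{force}, and with it the bound for $\tau(\phi)$.
\end{proof}

The remaining two estimates are those of the harmonic map flow \cite{St1}.

\begin{lem}[local energy]\label{l:loc}
For an admissible solution and $\zeta\in C^\infty(\Si,[0,1])$, the function $e_\zeta(t)=\int_\Si\zeta^2|\nabla\phi(t)|^2$ satisfies, for $0\le t\le t'<T$,
\begin{align}
e_\zeta(t)&\le e_\zeta(0)+K\big(t^{1/4}+t^{1/2}\norm{d\zeta}_\infty\big),\label{loc1}\\
|e_\zeta(t')-e_\zeta(t)|&\le K\big(1+\sqrt{T-t}\,\norm{d\zeta}_\infty\big)\norm{\p_t\phi}_{L^2(\Si\times(t,T))}.\label{loc2}
\end{align}
\end{lem}

\begin{proof}
Since $\p_t\phi$ is tangent to the fiber, integration by parts gives
\[
\frac12e_\zeta'=-\int_\Si\zeta^2\ip{\tau(\phi)}{\p_t\phi}-2\int_\Si\zeta\ip{\nabla\phi}{d\zeta\otimes\p_t\phi}.
\]
Together with \eqref{bound} this gives \eqref{loc2}. For \eqref{loc1}, use in addition $-\ip{\tau(\phi)}{\p_t\phi}\le|\p_t\phi-\tau(\phi)||\p_t\phi|$ and \eqref{force}.
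\end{proof}

\begin{lem}[small energy]\label{l:small}
There is $\ep_0\in(0,1]$ such that, if $\phi\in\Sec_{2,2}$ and $\int_{\Ball_{2r}(x)}|\nabla\phi|^2\le\ep_0$ on a geodesic ball $\Ball_{2r}(x)$, then
\[
\norm{\nabla^2\phi}_{L^2(\Ball_r(x))}+\norm{\nabla\phi}_{L^4(\Ball_r(x))}^2\le C\norm{\tau(\phi)}_2+C_r .
\]
\end{lem}

\begin{proof}
Take a cutoff $\zeta$ equal to $1$ on $\Ball_r(x)$ and supported in $\Ball_{2r}(x)$. The embedding $W^{1,1}\subset L^2$ gives
\[\norm{\zeta|\nabla\phi|^2}_2\le C\sqrt{\ep_0}\,\norm{\zeta\nabla^2\phi}_2+C_r .\]
The elliptic estimate in \eqref{interp}, applied to $\zeta\phi$, gives
\[\norm{\zeta\nabla^2\phi}_2\le C\norm{\tau(\phi)}_2+C\norm{\zeta|\nabla\phi|^2}_2+C_r .\]
For small $\ep_0$ the lemma follows by absorption.
\end{proof}

\section{Local weak solutions}

We first describe an admissible solution at the end of its time interval.

\begin{prop}\label{p:end}
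An admissible solution on $[0,T)$ extends to $t=T$, with $a\in C^0([0,T],H^1)$, $\phi\in C^0([0,T],L^2)$ and $\phi(t)\wto\phi(T)$ in $H^1$. There is a finite set $S\subset\Si$ such that $U$ is smooth on $(\Si\times(0,T])\setminus(S\times\{T\})$ and, as $t\uparrow T$,
\begin{equation}\label{nu}
|\nabla\phi(t)|^2dv_g\ \wto\ \nu=|\nabla\phi(T)|^2dv_g+\sum_{x\in S}m_x\delta_x,\qquad m_x\ge\ep_0 .
\end{equation}
\end{prop}

\begin{proof}
The first assertion follows from \eqref{bound}. By \eqref{loc2}, each $e_\zeta(t)$ has a limit as $t\uparrow T$. The functions $\zeta^2$ span a dense subspace of $C^0(\Si)$, so $|\nabla\phi(t)|^2dv_g$ converges to a finite measure $\nu$. Let $S=\{x:\nu(\{x\})\ge\ep_0\}$.

If $x\notin S$, then some closed ball $\overline{\Ball_{2r}(x)}$ has $\nu$-measure less than $\ep_0$. So Lemma \ref{l:small} applies there for all $t$ in some interval $(t_0,T)$. Since $\tau(\phi)\in L^2L^2$, we get $\nabla\phi\in L^4(\Ball_r(x)\times(t_0,T))$. As $a\in V_T$, Lemma \ref{l:reg} shows that $U$ is smooth near $(x,T)$. This also identifies $\nu$ outside $S$.
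\end{proof}

Call an admissible solution \emph{maximal} if $T=\theta$ or $S\ne\emptyset$. A solution that is not maximal can be prolonged by Lemma \ref{l:short}. So every admissible solution extends to a maximal one.

\begin{prop}\label{p:exist}
Let $(A_0,\phi_0)\in\A_{1,2}\times\Sec_{1,2}$ satisfy $\E(A_0,\phi_0)<\Lambda$, and let $B$ be smooth with $\norm{A_0-B}_2<\ep_1/2$. Then there is a maximal admissible solution with these data. It is smooth up to $t=0$ if the data are smooth.
\end{prop}

\begin{proof}
For smooth data, use Lemma \ref{l:short}. In general, approximate the data in $H^1$ by smooth data satisfying the same two inequalities. Let $U_n=(a_n,\phi_n)$ be the maximal solutions, defined on $[0,T_n)$. The constants $K$ are independent of $n$.

Choose $r$ so that $\int_{\Ball_{4r}(x)}|\nabla\phi_n(0)|^2\le\ep_0/4$ for all $x$ and $n$. By \eqref{loc1} there is $T_*\in(0,\theta)$, independent of $n$, such that
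\[\int_{\Ball_{2r}(x)}|\nabla\phi_n(t)|^2\le\ep_0/2\qquad\text{for all $x$ and all }t<\min\{T_n,T_*\}.\]
By \eqref{nu} and maximality, $T_n>T_*$. By \eqref{bound} and Lemma \ref{l:small}, $U_n$ is bounded in $V_{T_*}$.

A subsequence converges weakly in $V_{T_*}$ to some $U$, with $(U_n,\nabla U_n)\to(U,\nabla U)$ almost everywhere. The terms $N(x,U_n,\nabla U_n)$ are bounded in $L^2L^2$, so they converge weakly to $N(x,U,\nabla U)$. Thus $U\in V_{T_*}\subset C^0([0,T_*],H^1)$ solves \eqref{gauged} with the given data. It is smooth for $t>0$ by Lemma \ref{l:reg}. Hence it is admissible, and we extend it to a maximal solution.
\end{proof}

To return to \eqref{flow}, let $U$ be admissible and solve
\begin{equation}\label{ode}
\p_ts=\chi s,\qquad s(t_*)=1 .
\end{equation}
We take $t_*=0$ if $U$ is smooth up to $t=0$, and $t_*=T/2$ otherwise. Then $s$ is smooth on the set where Propositions \ref{p:end} and \ref{p:exist} make $U$ smooth. Moreover
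\[
\p_t(s^*A)=s^{-1}(\p_ta+D_A\chi)s=s^{-1}Xs,\qquad \p_t(s^*\phi)=s^{-1}(\p_t\phi-\chi\phi)=s^{-1}Y,
\]
so $s^*(A,\phi)$ solves \eqref{flow}. Although $\chi$ is only known to lie in $L^2H^1$, Noether's identity gives $s$ two derivatives.

\begin{lem}\label{l:gauge}
The solution of \eqref{ode} extends to a continuous path $[0,T]\to\G_{2,2}$.
\end{lem}

\begin{proof}
Apply $D_B^*$ to $\p_ta=X-D_B\chi-[a,\chi]$. By \eqref{noether}, $D_B^*X=\phi^*Y+a\#X$. Also $D_B^*[a,\chi]=[\chi,\chi]+a\#D_B\chi=a\#D_B\chi$. So $h=\p_t\chi+\Delta\chi$ satisfies
\[|h|\le C_B\big(|Y|+(1+|a|)(|X|+|\chi|+|\nabla\chi|)\big).\]
Here $a\in L^2L^\infty$, and $X,Y,\chi,\nabla\chi\in L^2L^2$. Thus $h\in L^1L^2$.

We have $\chi\in C^0([0,T],L^2)$. By \eqref{interp} and the spectral theorem, $\norm{\nabla e^{-t\Delta}v}_4\le Ct^{-3/4}\norm v_2$ for $t\le1$. Duhamel's formula therefore gives $\nabla\chi\in L^1L^4$. Since $s$ is orthogonal and
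\[\p_t(s^{-1}\nabla s)=s^{-1}(\nabla\chi)s,\]
$s$ is bounded in $W^{1,4}$. As $\p_ts\in L^1L^2$, it extends to a path in $C^0([0,T],C^0(\Si))$.

Now put $Z=\Delta s+\chi s$. Differentiating and using \eqref{ode} gives $\p_tZ=\chi Z+hs-2\nabla\chi\cdot\nabla s$, that is,
\[\p_t(s^{-1}Z)=s^{-1}\big(hs-2\nabla\chi\cdot\nabla s\big)\in L^1L^2 .\]
So $Z$, and hence $\Delta s=Z-\chi s$, lies in $C^0([0,T],L^2)$. By \eqref{interp}, $s\in C^0([0,T],H^2)$.
\end{proof}

\begin{thm}\label{t:local}
Let $(A_0,\phi_0)\in\A_{1,2}\times\Sec_{1,2}$ have energy less than $\Lambda$. There are $T\in(0,\theta]$, a finite set $S$ that is nonempty if $T<\theta$, an element $\sigma\in\G_{2,2}$, and a path $(\tilde A,\tilde\phi):[0,T]\to\A_{1,2}\times\Sec_{1,2}$ starting at $(A_0,\phi_0)$, with the following properties.
\begin{itemize}
\item[a)] $\tilde A$ is continuous in $H^1$, and $\tilde\phi$ is continuous in $L^2$ and bounded in $H^1$.
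\item[b)] $\sigma^*(\tilde A,\tilde\phi)$ is a smooth solution of \eqref{flow} on $(\Si\times(0,T])\setminus(S\times\{T\})$. For smooth data, $\sigma=1$ and the solution is smooth up to $t=0$.
\item[c)] At each time in $[0,T]$, $(\tilde A,\tilde\phi)$ has the same energy as a maximal admissible solution with singular set $S$.
\end{itemize}
\end{thm}

\begin{proof}
Choose a smooth $B$ with $\norm{A_0-B}_2<\ep_1/2$. Let $(A,\phi)$ be given by Proposition \ref{p:exist} and $s$ by \eqref{ode}. Put $\sigma=s(0)$ and $(\tilde A,\tilde\phi)(t)=(\sigma^{-1})^*s(t)^*(A,\phi)(t)$. The assertions follow from Proposition \ref{p:end} and Lemma \ref{l:gauge}.
\end{proof}

\section{Compactness of approximate YMH fields}

\begin{thm}\label{t:compact}
Let $(A_n,\phi_n)\in\A\times\Sec$ have bounded energy, and suppose that $X_n,Y_n\to0$ in $L^2$. After passing to a subsequence and applying gauge transformations in $\G_{2,4}$, the sequence converges to a smooth YMH field and finitely many bubbles as in Theorem \ref{main} iv). Each point of $S$ carries at least one bubble.
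\end{thm}

\begin{proof}
\emph{Step 1: the connections.} On a surface,
\[|D_{A_n}(*F_{A_n})|=|D_{A_n}^*F_{A_n}|\le|X_n|+C|D_{A_n}\phi_n|,\]
which is bounded in $L^2$. By the inequalities of Kato and Sobolev, $F_{A_n}$ is bounded in $L^4$. Apply Theorem \ref{t:uhl}(a), and then (b) with $\hat A$ equal to the weak limit. After discarding finitely many terms, we may assume that
\[
b_n=A_n-A_\infty\to0\ \text{ weakly in $W^{1,4}$ and uniformly},\qquad D_{A_\infty}^*b_n=0 .
\]
The first term $A_1$ is gauge equivalent to a smooth connection. Applying one fixed gauge transformation to all terms and to $A_\infty$, we may assume that $B=A_1$ is itself smooth.

The $A_n$ are bounded in $L^\infty$, so $F_{A_n}$ is bounded in $H^1$ and converges strongly in $L^2$. Hence $D_{A_\infty}b_n=F_{A_n}-F_{A_\infty}-b_n\wedge b_n\to0$ in $L^2$. The elliptic estimate for the exterior derivative and its adjoint gives $b_n\to0$ in $H^1$.

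\smallskip
\emph{Step 2: the sections.} The $\phi_n$ are bounded in $H^1$, and by \eqref{Ytau} their tensions are bounded in $L^2$. Along a subsequence, $\phi_n\wto\phi_\infty$ in $H^1$ and $|\nabla\phi_n|^2dv_g\wto\nu$. Let $S=\{x:\nu(\{x\})\ge\ep_0\}$. By Lemma \ref{l:small}, $\phi_n$ is bounded in $H^2_{loc}(\Si\setminus S)$, so it converges strongly in $H^1_{loc}(\Si\setminus S)$.

By \eqref{local}, Theorem \ref{t:bubble} applies in a disc around each $x\in S$, with $m=\nu(\{x\})>0$. It gives $\phi_\infty\in H^2(\Si)$, the bubbles, and the connectedness of the images. The energy identity follows from \eqref{defect}.

\smallskip
\emph{Step 3: the limit.} The limit pair satisfies $X=0$ in the sense of distributions. It satisfies $Y=0$ on $\Si\setminus S$, hence almost everywhere. For $a=A_\infty-B=-b_1$ we have $\chi=D_{A_\infty}^*a=0$. So $(a,\phi_\infty)\in W^{1,4}\times H^2$ is a time-independent solution of \eqref{gauged}. It is smooth by Lemma \ref{l:reg}.
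\end{proof}

\section{Energy identity at finite time singularities}

\begin{thm}\label{t:identity}
For an admissible solution on $[0,T)$, each $m_x$ in \eqref{nu} is a finite, nonempty sum of energies of bubbles, and
\[\lim_{t\uparrow T}\E(t)=\E(T)+\sum_{x\in S}m_x .\]
\end{thm}

\begin{proof}
The formula follows from Proposition \ref{p:end} and \eqref{defect}. Fix $x\in S$, take a conformal coordinate $y$ centered at $x$, and represent $\phi$ by a map $u$. Put $\lambda=\sqrt{T-t}$ and $v_t(y)=u(\lambda y,t)$.

For $\zeta\in C_c^\infty(\R^2,[0,1])$, apply \eqref{loc2} to the cutoff $\zeta_\lambda=\zeta(\cdot/\lambda)$ and let $t'\uparrow T$. Since $\lambda\norm{d\zeta_\lambda}_\infty$ is bounded,
\[
\int_\Si\zeta_\lambda^2|\nabla\phi(t)|^2dv_g-\int_\Si\zeta_\lambda^2\,d\nu\to0\qquad\text{as }t\uparrow T .
\]
The second integral tends to $\zeta(0)^2m_x$. By \eqref{local} and conformal invariance, $|dv_t|^2dy\wto m_x\delta_0$.

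The function $\norm{\tau(\phi(t))}_2^2$ is integrable on $(0,T)$, while $(T-t)^{-1}$ is not. So there are $t_n\uparrow T$ with $(T-t_n)\norm{\tau(\phi(t_n))}_2^2\le1$. By \eqref{local} and scaling, $\tau(v_{t_n})$ is bounded in $L^2(\Disc)$. A subsequence of $v_{t_n}$ converges weakly in $H^1(\Disc)$, and the limit is constant because no energy remains away from $0$. Theorem \ref{t:bubble} now expresses $m_x>0$ as a sum of energies of bubbles.
\end{proof}

\section{Existence of global weak solutions}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Lambda=\E(A_0,\phi_0)+1$ and apply Theorem \ref{t:local} repeatedly. By \eqref{energy} and Theorem \ref{t:identity} the energy never increases, so the same $\theta$ serves at every step. A step ends in one of two ways.

If $S\neq\emptyset$, we record its final time as the next $T_i$, put $S_i=S$, and restart from the final value, which lies in $\A_{1,2}\times\Sec_{1,2}$. By Theorem \ref{t:identity}, the energy identity iii) holds at $T_i$, with at least one bubble for each point of $S_i$.

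If $S=\emptyset$, the step has length $\theta$, and its final value is smooth in the current gauge $\sigma$. We restart from this smooth pair and transform the new solution back by $\sigma^{-1}$. In the gauge $\sigma$ the two pieces join smoothly. So a single $\sigma_i$ serves from one singular time to the next.

Every bubble removes at least $\alpha(M)$ from the energy. Hence there are at most $\E(0)/\alpha(M)$ bubbles in all, and only finitely many steps have $S\ne\emptyset$. The steps therefore exhaust $[0,\infty)$. This gives i), ii), iii) and the bounds on $L$, $|S_i|$ and $L_i$.

By \eqref{energy}, the resulting path satisfies
\begin{equation}\label{diss}
\int_0^\infty\big(\norm{\p_tA}_2^2+\norm{\p_t\phi}_2^2\big)\,dt\le\E(0)/2 .
\end{equation}
It is continuous in $L^2$ across the $T_i$, so it lies in $H^1_{loc}([0,\infty),L^2)$. At all other positive times it is $\G_{2,2}$-equivalent to a smooth solution. Integration by parts in space and in time gives \eqref{weak}.

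Finally, by \eqref{diss} there are $t_n\uparrow\infty$ at which $\norm X_2+\norm Y_2\to0$. Theorem \ref{t:compact}, applied to the smooth pairs $\sigma_{L+1}^*(A,\phi)(t_n)$, gives iv). The energy identity there shows that $|S|\le p_0\le\E(0)/\alpha(M)$.
\end{proof}

\end{document}
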